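\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\kmed}{\mathsf{kmed}}

\title{A Sliding-Window Analysis of Local Search\\
for $k$-Median and $\ell_p$-Norm Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Local search with swaps of size at most $t$ is a $(3+2/t)$-approximation for
metric $k$-median. This was proved by Arya et al.\ (2004), and Gupta and
Tangwongsan (2008) simplified the proof and extended it to the objective
$\Phi_p(F)=\bigl(\sum_j d(j,F)^p\bigr)^{1/p}$. Both analyses partition the
facilities into groups, treat small and large groups differently, and add up
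the resulting inequalities with suitable weights.

\medskip\noindent
We give a proof with one kind of swap and no weights. The local and optimal
solutions are written in two aligned rows, and a window of $t+1$ columns slides
along them. Each optimal facility is opened $t$ times and each local facility is
closed at most $t+1$ times, and the ratio $1+2(t+1)/t$ follows. The same swaps
give the ratio $(3+2/t)p$ for every real $p\ge1$, and $5+4/t$ for $p=2$. A short
example gives a lower bound of $2p$ for every $t$.
\end{abstract}

\section{Introduction}

Few approximation algorithms are easier to describe than local search for
metric $k$-median: keep $k$ facilities open, and exchange up to $t$ of them for
closed ones for as long as this lowers the cost. Arya et al.~\cite{AGK04} proved
that the result is within a factor $3+2/t$ of the optimum, and that this factor
is tight. Gupta and Tangwongsan~\cite{GT08} found a shorter proof, and used it
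to show that the factor is $\Theta(p)$ when the objective is the $\ell_p$-norm
$\Phi_p$ of the clients' connection costs.

The proof in~\cite{GT08} is the simplest earlier one that we know, and most of
its effort goes into choosing the swaps. The \emph{degree} of a local facility
is the number of optimal facilities to which it is nearest. An iterative
procedure, which relies on a count of the facilities of degree zero, cuts the
two solutions into balanced groups. A group of size $s\le t$ is swapped as a
whole, while a group of size $s>t$ is handled by $s(s-1)$ single swaps of weight
$1/(s-1)$ each. The two kinds of group need separate lemmas, whose bounds are
then recombined.

This paper replaces these steps by a single construction, with the following
results.
\begin{itemize}
\item For $k$-median, we prove the ratio $3+2/t$ for all $t\ge1$ at once
(Theorem~\ref{thm:kmed}). The proof does not classify facilities by degree or
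compare any group size with $t$. It adds up $k+t$ inequalities of the same
form, each with coefficient one.

\item For $\Phi_p$, the same swaps give all the guarantees of~\cite{GT08}: the
ratio is at most $(3+2/t)p$, and at most $5+4/t$ when $p=2$
(Theorem~\ref{thm:lp}). For single swaps these are $5p$ and $9$. One calculation
covers every real $p\ge1$. We also prove the lower bound of $2p$ for every swap
size (Theorem~\ref{thm:lower}).
\end{itemize}
Our contribution is the proof, since the guarantees themselves are essentially
those of~\cite{AGK04,GT08}. We do not revisit the supplementary results
of~\cite{GT08} on problems with opening costs.

\paragraph{Technical Ideas.}
We keep one idea from~\cite{KMN04,GT08}. Map each optimal facility $f^*$ to a
nearest local facility $\eta(f^*)$. If a solution contains $f^*$ or $\eta(f^*)$
for every $f^*$, then no client is far from it. So we want small swaps with this
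property that open the optimal facilities often and close the local ones rarely.

The new step is to order the facilities instead of grouping them. List the
optimal facilities so that those with the same image under $\eta$ are
consecutive, and write that image below the first of them. Now swap an interval
of columns. The left end of the interval does no harm, because every image lies
at or to the left of the facilities that depend on it. At the right end, only
one image can be needed further on, and one extra column is enough to keep it
open. This extra column accounts for the term $2/t$.

\subsection{A Note on Running Time}

The theorems are stated for exact local optima. For fixed $t$, polynomial
running time is obtained in the usual way~\cite{AGK04}, by accepting only swaps
that improve the cost by a noticeable fraction. The remark at the end of
Section~\ref{sec:lp-upper} shows that this changes the ratios by an arbitrarily
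small amount.

\subsection{Other Related Work}

\textbf{Analyses of swaps.} Kanungo et al.~\cite{KMN04} used the
nearest-facility map for Euclidean $k$-means, and~\cite{GT08} used it for
general metrics. That map, the rerouting bound~\eqref{eq:proj}, and the use of
Minkowski's inequality in Section~\ref{sec:lp-upper} are taken
from~\cite{GT08}; we reprove what we need. The single-swap proof
of~\cite{GT08} appears in the textbook~\cite[Section~9.2]{WS11}. More recently,
Buhai et al.~\cite{BCF26} derived the ratio $3+O(\varepsilon)$, for swaps of
size $O(1/\varepsilon)$, from a more general theorem on cross-free clusterings.

\textbf{Intervals and shifts.} Averaging over the positions of a window is the
idea behind the shifting technique~\cite{HM85,Bak94}. The closest use of it to
ours is by Ahmadian, Friggstad and Swamy~\cite{AFS13}, who average over interval
swaps in their analysis of mobile facility location. Their intervals lie on
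paths and cycles that record how facilities move, and their swaps still treat
facilities of small and large degree differently. We have not seen the ordering
of Section~\ref{sec:swaps} in earlier work.

\textbf{Other algorithms.} Better ratios for $k$-median are now known. See
\cite{CGH22} for local search with a modified objective, \cite{BCF26} for a
ratio below $2$, and the preprint~\cite{OAI26} for the ratio
$1+2/e+\varepsilon$. Ordinary swap-based local search is the starting point of
the algorithm in~\cite{BCF26}.

\subsection{Organization of the Paper}

Section~\ref{sec:kmed} defines the test swaps and contains the whole proof for
$k$-median. Section~\ref{sec:lp} applies the same swaps to $\Phi_p$, and ends
with the lower bound.

\section{A Sliding-Window Analysis of $k$-Median Local Search}
\label{sec:kmed}

An instance consists of a finite metric space $(V,d)$, a set $C\subseteq V$ of
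clients, a set $L\subseteq V$ of candidate facilities, and an integer
$1\le k\le|L|$. The case $C=L=V$ is allowed. A nonempty set $S\subseteq L$ has
cost
\[
  \kmed(S)=\sum_{j\in C}d(j,S),
  \qquad\text{where } d(j,S)=\min_{f\in S}d(j,f),
\]
and we seek a cheapest set of size $k$.

Fix an integer $t\ge1$. A set $F\subseteq L$ of size $k$ is a \emph{local
optimum} if no set $S\subseteq L$ with $|S|=k$ and $|S\setminus F|\le t$ is
cheaper. The same then holds for nonempty sets with $|S|\le k$ and
$|S\setminus F|\le t$, since padding $S$ with members of $F$ cannot raise its
cost. Let $F$ be a local optimum and let $F^*$ be a global optimum, both of size
$k$. They need not be disjoint.

\subsection{A Window of Test Swaps}
\label{sec:swaps}

For $f^*\in F^*$, let $\eta(f^*)$ be a facility of $F$ nearest to $f^*$. Number
the optimal facilities $f^*_1,\dots,f^*_k$ so that each nonempty set
$\eta^{-1}(f)$ occupies an interval of indices, called the \emph{block} of $f$.
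Number the local facilities $f_1,\dots,f_k$ by giving each facility that has a
block the first index of its block, and giving the unused indices to the other
facilities in any order.

For each $i\in I=\{1-t,\dots,k\}$, form a set $S_i$ by taking one facility for
each index $m=1,\dots,k$:
\[
  \text{take}\quad
  \begin{cases}
    f^*_m       & \text{if } i\le m<i+t,\\
    \eta(f^*_m) & \text{if } m=i+t,\\
    f_m         & \text{otherwise.}
  \end{cases}
\]
Thus the window $[i,i+t]$ may overhang either end of the list. The set $S_i$ has
at most $k$ members, and at most $t$ of them are outside $F$. Hence \emph{no
$S_i$ is cheaper than $F$}. Figure~\ref{fig:window} gives an example.

\begin{figure}[ht]
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{r|cc|c|cccc|}
F^*  & f^*_1 & f^*_2 & f^*_3 & f^*_4 & f^*_5 & f^*_6 & f^*_7\\
\eta & f_1 & f_1 & f_3 & f_4 & f_4 & f_4 & f_4\\
F    & f_1 & f_2 & f_3 & f_4 & f_5 & f_6 & f_7\\ \hline
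S_2  & f_1 & \boxed{f^*_2} & \boxed{f^*_3} & \boxed{f_4} & f_5 & f_6 & f_7\\
S_3  & f_1 & f_2 & \boxed{f^*_3} & \boxed{f^*_4} & \boxed{f_4} & f_6 & f_7\\
S_4  & f_1 & f_2 & f_3 & \boxed{f^*_4} & \boxed{f^*_5} & \boxed{f_4} & f_7
\end{array}
\]
\caption{Three blocks, and three positions of the window (boxed) for $t=2$. The
last column of the window keeps $f_4$ open for the rest of its block.}
\label{fig:window}
\end{figure}

\begin{fact}\label{fact:backup}
If $m\notin[i,i+t)$, then $\eta(f^*_m)\in S_i$.
\end{fact}

\begin{proof}
Let $h\le m$ be the first index of the block containing $m$, so that
$\eta(f^*_m)=f_h$. If $h\notin[i,i+t]$, then $f_h$ is taken at index $h$.
Otherwise $m\ge h\ge i$, so the hypothesis gives $m\ge i+t\ge h$. Then $i+t$
lies in the same block, and $f_h$ is taken at index $i+t$.
\end{proof}

\subsection{The Cost of a Local Optimum}

Write $A_j=d(j,F)$ and $O_j=d(j,F^*)$. We follow one client through all the
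positions of the window.

\begin{lemma}\label{lem:client}
For each client $j$, the set $I$ splits into three parts: exactly $t$ indices
with $d(j,S_i)\le O_j$, at most $t+1$ indices with $d(j,S_i)\le A_j+2O_j$, and
the remaining indices, with $d(j,S_i)\le A_j$.
\end{lemma}

\begin{proof}
Let $f_a\in F$ and $f^*_b\in F^*$ be nearest to $j$. The first part consists of
the $t$ indices $i$ with $b\in[i,i+t)$; for these, $f^*_b\in S_i$. The second
part consists of the other indices with $a\in[i,i+t]$, and there are at most
$t+1$ of them. For these, $\eta(f^*_b)\in S_i$ by Fact~\ref{fact:backup}, and
\begin{equation}\label{eq:proj}
  d(j,\eta(f^*_b))
  \;\le\; O_j+d(f^*_b,\eta(f^*_b))
  \;\le\; O_j+d(f^*_b,f_a)
  \;\le\; A_j+2O_j
\end{equation}
by the triangle inequality and the choice of $\eta$. For all remaining indices,
$f_a\in S_i$.
\end{proof}

Since no $S_i$ is cheaper than $F$, the lemma gives
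\[
  0\;\le\;\sum_{j\in C}\sum_{i\in I}\bigl(d(j,S_i)-A_j\bigr)
   \;\le\;\sum_{j\in C}\bigl(t\,(O_j-A_j)+(t+1)\,2O_j\bigr)
   \;=\;(3t+2)\,\kmed(F^*)-t\,\kmed(F).
\]
Dividing by $t$ completes the proof for $k$-median.

\begin{theorem}[\cite{AGK04}]\label{thm:kmed}
For every $t\ge1$, a local optimum $F$ under swaps of size at most $t$ satisfies
$\kmed(F)\le(3+2/t)\,\kmed(F^*)$. In particular, single swaps give the ratio $5$.
\end{theorem}

\section{The $\ell_p$-Norm Objective}
\label{sec:lp}

Now fix a real $p\ge1$ and measure cost by
\[
  \Phi_p(S)=\Bigl(\sum_{j\in C}d(j,S)^p\Bigr)^{1/p}.
\]
The case $p=1$ is $k$-median, and $\Phi_2^2$ is the $k$-means objective. Let $F$
and $F^*$ be a local and a global optimum for $\Phi_p$. The construction of the
sets $S_i$ and the proof of Lemma~\ref{lem:client} did not involve the
objective, so both apply unchanged. As before, no $S_i$ is cheaper than $F$.

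\subsection{Analyzing All Swap Sizes at Once}
\label{sec:lp-upper}

Summing $p$-th powers in Lemma~\ref{lem:client}, and then applying Minkowski's
inequality to the vector $(A_j+2O_j)_{j\in C}$, we get
\begin{align}
  0&\le\sum_{j\in C}\sum_{i\in I}\bigl(d(j,S_i)^p-A_j^p\bigr)
    \le\sum_{j\in C}\Bigl(t\,\bigl(O_j^p-A_j^p\bigr)
        +(t+1)\bigl((A_j+2O_j)^p-A_j^p\bigr)\Bigr)\notag\\
   &\le t\,\bigl(\Phi_p(F^*)^p-\Phi_p(F)^p\bigr)
        +(t+1)\Bigl(\bigl(\Phi_p(F)+2\Phi_p(F^*)\bigr)^p-\Phi_p(F)^p\Bigr).
   \label{eq:sum}
\end{align}
If $\Phi_p(F^*)=0$, this forces $\Phi_p(F)=0$. Otherwise the ratio
$\alpha=\Phi_p(F)/\Phi_p(F^*)\ge1$ satisfies
\begin{equation}\label{eq:alpha}
  \alpha^p-1\;\le\;\Bigl(1+\frac1t\Bigr)\bigl((\alpha+2)^p-\alpha^p\bigr).
\end{equation}
This is the inequality reached in~\cite[Section~3.2]{GT08}, and we solve it
differently.\footnote{The calculation there for $p\ge2$ uses $e^y\le ey$ at
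$y=2t/(2+3t)$, whereas $e^y>ey$ for all $y\ne1$. The bound stated there is
nevertheless correct, as Theorem~\ref{thm:lp} shows.}

\begin{theorem}[cf.~\cite{GT08}]\label{thm:lp}
For every integer $t\ge1$ and real $p\ge1$, a local optimum $F$ under swaps of
size at most $t$ satisfies
\[
  \Phi_p(F)\le(3+2/t)\,p\;\Phi_p(F^*).
\]
For $p=2$ it also satisfies $\Phi_2(F)\le(5+4/t)\,\Phi_2(F^*)$.
\end{theorem}

\begin{proof}
For $p=2$, dividing~\eqref{eq:alpha} by $\alpha+1$ gives $\alpha-1\le4(1+1/t)$.

For general $p$, put $u=(\alpha+2)^p$ and $v=\alpha^p$. Doubling~\eqref{eq:alpha}
and adding $u-v$ to both sides gives $u+v-2\le(3+2/t)(u-v)$. Since
$\alpha,p\ge1$, we have $u+v\ge2(\alpha+1)$, and therefore
\[
  \frac{\alpha}{\alpha+1}\;\le\;1-\frac{2}{u+v}
  \;\le\;\Bigl(3+\frac2t\Bigr)\frac{u-v}{u+v}.
\]
Let $y=\frac12\ln\frac{\alpha+2}{\alpha}$. As $\tanh$ is concave on $[0,\infty)$
and vanishes at $0$,
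\[
  \frac{u-v}{u+v}\;=\;\tanh(py)\;\le\;p\tanh y\;=\;\frac{p}{\alpha+1}.
\]
The two displays together give $\alpha\le(3+2/t)p$.
\end{proof}

The consequence for $k$-center noted in~\cite{GT08} follows. With $n=|C|\ge2$
and $p=\log_2n$, the cost $\Phi_p(S)$ lies between $\max_jd(j,S)$ and
$2\max_jd(j,S)$. So a single-swap local optimum for $\Phi_p$ is a
$(10\log_2n)$-approximation for $k$-center.

\paragraph{Remark on Stopping Early.}
Let $0<\delta<1$, and stop as soon as no swap lowers $\Phi_p^p$ by more than a
$\delta/(k+t)$ fraction. The cost $\Phi_p$ then halves at least once every
$\lceil p(k+t)/\delta\rceil$ steps. Since $|I|=k+t$, the left side
of~\eqref{eq:sum} becomes $-\delta\,\Phi_p(F)^p$, which adds at most
$\delta\alpha^p$ to the right side of~\eqref{eq:alpha}. If $\rho$ denotes either
ratio in Theorem~\ref{thm:lp}, the same proof (using $2v\le u+v$) now gives
$\alpha\le\rho+\delta(\alpha+1)$, that is, $\alpha\le(\rho+\delta)/(1-\delta)$.

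\subsection{An Example with Ratio $2p$}

The linear dependence on $p$ cannot be avoided. This is shown in~\cite{GT08}
for single swaps, with an instance on a torus. We instead use one client for
each pair of a local and an optimal facility, a familiar device in lower bounds
for $k$-median (compare the examples in~\cite{CGH22}). As in the torus instance,
the clients and the candidate facilities are separate sets.

\begin{theorem}[cf.~\cite{GT08}]\label{thm:lower}
For every integer $t\ge1$ and real $p\ge1$, some instance has a local optimum,
under swaps of size at most $t$, whose cost $\Phi_p$ is at least $2p$ times the
optimum.
\end{theorem}

\begin{proof}
Choose an integer $k\ge t(2p)^p$. The candidate facilities are the members of
the disjoint sets $F=\{f_1,\dots,f_k\}$ and $F^*=\{f^*_1,\dots,f^*_k\}$. The
clients are the pairs $(a,b)\in\{1,\dots,k\}^2$. Join $(a,b)$ to $f_a$ by an edge
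of length $2p$ and to $f^*_b$ by an edge of length $1$, and take shortest-path
distances. A path from $(a,b)$ to any other facility has at least three edges,
and one of them has length $2p$, so the path has length at least $2p+2$. In
particular, $\Phi_p(F)=2p\,\Phi_p(F^*)$.

Swap $s\le t$ members of $F$ for members of $F^*$, and consider the change in
$\Phi_p^p$. The $sk$ clients whose facility $f^*_b$ is opened each save
$(2p)^p-1$. The $s(k-s)$ clients that lose $f_a$ and do not gain $f^*_b$ each
pay at least $(2p+2)^p-(2p)^p\ge(2p)^p$ more, because $(1+1/p)^p\ge2$. The other
clients are unaffected. The total change is at least
\[
  s(k-s)(2p)^p-sk\bigl((2p)^p-1\bigr)=s\bigl(k-s(2p)^p\bigr)\ge0,
\]
so $F$ is a local optimum.
\end{proof}

{\footnotesize
\begin{thebibliography}{KMN$^+$04}

\bibitem[AFS13]{AFS13}
S.~Ahmadian, Z.~Friggstad, and C.~Swamy.
Local-search based approximation algorithms for mobile facility location
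problems. In \emph{SODA}, 2013. arXiv:1301.4478.

\bibitem[AGK$^+$04]{AGK04}
V.~Arya, N.~Garg, R.~Khandekar, A.~Meyerson, K.~Munagala, and V.~Pandit.
Local search heuristics for $k$-median and facility location problems.
\emph{SIAM J. Comput.}, 33(3):544--562, 2004.

\bibitem[Bak94]{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
\emph{J. ACM}, 41(1):153--180, 1994.

\bibitem[BCF$^+$26]{BCF26}
R.-D. Buhai, V.~Cohen-Addad, H.~Fleischmann, A.~Gupta, A.~Jub\'es Monforte,
M.~R. Pittu, M.~Stouras, O.~Svensson, and L.~Vogl.
A better-than-$2$ approximation for $k$-median, Part~II: Stable instances.
arXiv:2610.17172, 2026.

\bibitem[CGH$^+$22]{CGH22}
V.~Cohen-Addad, A.~Gupta, L.~Hu, H.~Oh, and D.~Saulpic.
An improved local search algorithm for $k$-median.
In \emph{SODA}, 2022. arXiv:2111.04589.

\bibitem[GT08]{GT08}
A.~Gupta and K.~Tangwongsan.
Simpler analyses of local search algorithms for facility location.
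arXiv:0809.2554, 2008.

\bibitem[HM85]{HM85}
D.~S. Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and
VLSI. \emph{J. ACM}, 32(1):130--136, 1985.

\bibitem[KMN$^+$04]{KMN04}
T.~Kanungo, D.~M. Mount, N.~S. Netanyahu, C.~D. Piatko, R.~Silverman, and
A.~Y. Wu.
A local search approximation algorithm for $k$-means clustering.
\emph{Comput. Geom.}, 28(2--3):89--112, 2004.

\bibitem[Ope26]{OAI26}
OpenAI.
The approximation threshold for metric $k$-median.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem[WS11]{WS11}
D.~P. Williamson and D.~B. Shmoys.
\emph{The Design of Approximation Algorithms}.
Cambridge University Press, 2011.

\end{thebibliography}
}

\end{document}
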